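\documentclass{amsart}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{subsection}
\theoremstyle{plain}
\newtheorem{thm}[subsection]{Theorem}
\newtheorem{prop}[subsection]{Proposition}
\newtheorem{lemma}[subsection]{Lemma}
\newtheorem{cor}[subsection]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[subsection]{Definition}
\newtheorem{notn}[subsection]{Notation}
\newtheorem{cont}[subsection]{Contents}
\newcommand{\Fr}{\mathrm{Fr}}
\newcommand{\Lie}{\mathrm{Lie}}
\newcommand{\cC}{\mathcal C}
\newcommand{\cL}{\mathcal L}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cK}{\mathcal K}
\newcommand{\cW}{\mathcal W}

\begin{document}
\title{The Manin constant of cusp forms over function fields}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract} We determine the $p$-adic denominator of the normalised newform in a cuspidal automorphic representation of $PGL_2$ over a global function field of characteristic $p$, for every representation of square-free conductor and for every tame ordinary one. The answer is given by the least height of a Dieudonn\'e lattice in the attached overconvergent $F$-isocrystal. The Hecke field and the prime above $p$ are arbitrary. We also remove the hypothesis on the class number from P\'al's bound for the Manin constant of an elliptic curve.
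\end{abstract}
\maketitle

\section{Introduction}

\begin{notn} Throughout, $\cC$ is a smooth, projective, geometrically connected curve of genus $g$ over $\mathbb F_q$, where $q=p^d$. We write $F$ for its function field, $\mathbb A$ for the ad\`eles and $\mathcal O$ for the integral ad\`eles. We fix an isomorphism $\mathbb C\cong\overline{\mathbb Q}_p$ and normalise the valuation $v$ by $v(p)=1$.

Let $\pi$ be a cuspidal automorphic representation of $GL_2(\mathbb A)$ with trivial central character, $\mathfrak n$ its conductor and $S$ the support of $\mathfrak n$. We normalise $L(\pi,t)$ so that its factor at $x\notin S$ is $(1-\lambda_xt^{\deg x}+(qt^2)^{\deg x})^{-1}$, where $\lambda_x$ is the Hecke eigenvalue. Let $a$ be the multiplicative function, supported on effective divisors, with $L_x(\pi,t/q)=\sum_na(x^n)t^{n\deg x}$ for all $x$. Let $\tau$ be a non-trivial character of $F\backslash\mathbb A$, and let $\mathfrak d\mathcal O$ be the largest $\mathcal O$-module which it kills. The normalised newform $\psi_\pi$ of $\pi$ has the expansion
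\begin{equation}\label{eq:fourier}
\psi_\pi\left(\begin{matrix}y&x\\0&1\end{matrix}\right)=\sum_{\eta\in F^*}a(\eta y\mathfrak d^{-1})\tau(\eta x).
\end{equation}
By Harder's theorem it has compact support in $PGL_2(F)\backslash PGL_2(\mathbb A)$, so it has finitely many values. The \emph{Manin constant} of $\pi$ is
$$m(\pi)=-\min_{h\in GL_2(\mathbb A)}v(\psi_\pi(h)).$$
\end{notn}

When $\pi$ is attached to a non-isotrivial elliptic curve $E$ with minimal discriminant $\Delta_E$, this is the constant $m(E)$ of P\'al \cite{Pal}. After earlier work of Tan \cite{Tan} on the rational function field, P\'al proved (Theorem 1.3 of \cite{Pal}) that
\begin{equation}\label{eq:pal}
m(E)\leq d\big(\tfrac1{12}\deg(\Delta_E)+g-1\big)
\end{equation}
if $p$ does not divide the class number of $F$, with equality if the elliptic surface is ordinary in dimension $2$. He suggested that equality should hold whenever $\deg(\Delta_E)$ is least in the isogeny class. This resembles the conjecture of Stevens \cite{Ste} over $\mathbb Q$.

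Our main purpose is to prove a formula of this kind for cusp forms which need not come from an elliptic curve, nor be known to come from an abelian variety. Say that $\pi$ is \emph{tame} if its $l$-adic Galois representation is tamely ramified, and \emph{ordinary} if $v(\lambda_x)=0$ for some $x\notin S$. Abe \cite{Abe1} attached to $\pi$ an overconvergent $F$-isocrystal $M$ of rank two with coefficients in a finite extension $K$ of $\mathbb Q_p$. The Dieudonn\'e lattices in $M$ take the place of the curves isogenous to $E$. For tame $\pi$ such a lattice $D$ has a Lie algebra, which is a vector bundle on $\cC$, and hence a height
$$h(D)=-\deg(\Lie(D))/[K:\mathbb Q_p].$$
Let $h(\pi)$ be the infimum of the heights of the balanced lattices, over all $K$ (see Definition \ref{def:lattice}).

\begin{thm}\label{thm:main} If $\pi$ is tame, then $m(\pi)\leq d(h(\pi)+g-1)$. If $\mathfrak n$ is square-free, or if $\pi$ is tame and ordinary, then the infimum $h(\pi)$ is attained and
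$$m(\pi)=d\big(h(\pi)+g-1\big).$$
\end{thm}

There is no condition on $p$, on the class number, or on the ramification of $p$ in the Hecke field. A representation with a Steinberg component is ordinary. The hardest case of the theorem is that of everywhere unramified $\pi$, where nothing is assumed about the slopes. For elliptic curves we obtain the following, whose first part allows wild ramification.

\begin{thm}\label{thm:ell} The inequality \eqref{eq:pal} holds for every non-isotrivial elliptic curve over every $F$. It is an equality if $j(E)\notin F^p$ and $E$ is tame. The last condition is automatic if $p\geq5$ or if $E$ is semistable.
\end{thm}

Consequently the class number hypothesis can also be dropped from the bound for the modular degree in Theorem 1.5 of \cite{Pal}, where it enters only through \eqref{eq:pal}. Some consequences of Theorem \ref{thm:main} can be stated without crystals.

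\begin{cor}\label{cor:main} Assume that $\mathfrak n$ is square-free.
\begin{enumerate}
\item[$(i)$] We have $d(g-1)\leq m(\pi)\leq d(2g-2+\frac12\deg\mathfrak n)$.
\item[$(ii)$] If $\pi$ is attached to an unramified Galois representation with finite image, then $m(\pi)=d(g-1)$.
\item[$(iii)$] Let $F'|F$ be finite and separable, with invariants $d'$ and $g'$. If the base change $\pi'$ of $\pi$ is cuspidal, then $m(\pi')-d'(g'-1)=[F':F](m(\pi)-d(g-1))$.
\end{enumerate}
\end{cor}

One would like a formula for every $\pi$, and we do not achieve this. For tame $\pi$ which is ramified and not ordinary we prove only the inequality. For wild $\pi$ we prove only Theorem \ref{thm:detect} and the first part of Theorem \ref{thm:ell}.

As in \cite{Pal} and \cite{Tan}, we express $m(\pi)$ through twisted $L$-functions. For a given twist the defect in the upper bound is a $\mu$-invariant. The formula for it is a variant with coefficients of those in \cite{Ulm2} and \cite{LLSTT}, and we derive it from the syntomic complex of Kato and Trihan \cite{KT}. The vanishing of $\mu$ is known on dense open sets of certain moduli of elliptic curves (\cite{LLSTT}, \cite{TTT}). Here the form is fixed, and the task is to construct a twist for which $\mu$ vanishes. We turn this into a problem about locally exact differentials, as Voloch \cite{Vol} and Ulmer \cite{Ulm1} did for $p$-descent on elliptic curves. The problem is akin to the existence of the theta divisors of Raynaud \cite{Ray} and Tamagawa \cite{Tam}. In the unramified case we solve it with an interpolation lemma modelled on Lov\'asz's theorem on independent lines \cite{Lov}.

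\begin{cont} The second chapter shows that twists of order prime to $p$ always detect $m(\pi)$. The third introduces lattices and their reductions, and the fourth contains the upper bound and a criterion for equality. In the fifth we choose the lattice. The twist is constructed in the sixth chapter for ordinary forms and in the seventh for unramified ones. The last chapter deduces the results stated above.
\end{cont}

\section{Twists of order prime to $p$}

\begin{notn} In this chapter $\pi$ is arbitrary. Let $\mathbb X$ be the group of characters of $F^*\backslash\mathbb A^*$ which have finite order prime to $p$ and are unramified at $S$. The valuation of a Laurent polynomial is the least valuation of a coefficient; it extends to rational functions. For $\alpha\in\mathbb X$ put
$$l(\alpha)=-v\big(L(\pi\otimes\alpha,t/q)\big),\qquad w(\alpha)=\sum_xv(g_x).$$
Here $x$ runs over the places where $\alpha$ ramifies, and $g_x=\sum_{u\neq0}\alpha_x(u)e(u)$ is the Gauss sum over the residue field, formed with a non-trivial additive character $e$. Write $[y,b]=\left(\begin{smallmatrix}y&yb\\0&1\end{smallmatrix}\right)$. A Hecke operator is a sum of translations, so evaluating at a point where $v(\psi_\pi)$ is least gives $v(\lambda_x)\geq0$.
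\end{notn}

\begin{lemma}\label{lem:ihara} Let $f:PGL_2(F)\backslash PGL_2(\mathbb A)\to\overline{\mathbb F}_p$ have compact support and be invariant under an open subgroup. If for some $r\geq0$ all $r$-fold differences of all the functions $b\mapsto f([y,b])$ on $\mathbb A$ vanish, then $f=0$.
\end{lemma}
\begin{proof} This is a form of Ihara's argument. By weak approximation the elements $[y,b]$ are dense in the quotient. Choose distinct places $x_1,\dots,x_r$ such that each $GL_2(\mathcal O_{x_j})$ fixes $f$. Then $\prod_{j\leq r}(n_j-1)f=0$ for all upper triangular unipotent $n_j\in GL_2(F_{x_j})$. So $f'=\prod_{j<r}(n_j-1)f$ is fixed by every $n_r$ and by $GL_2(\mathcal O_{x_r})$, hence by $SL_2(F_{x_r})$. As $c\in F_{x_r}^*$ tends to infinity, $[y,b]\,\mathrm{diag}(c,c^{-1})$ leaves every compact set. Hence $f'=0$, and we conclude by induction on $r$.
\end{proof}

When $p$ does not divide the class number, the next result is essentially Proposition 4.5 of \cite{Pal}. The general case uses the differencing device familiar from the Darmois--Skitovich theorem.

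\begin{thm}\label{thm:detect} We have $m(\pi)=\max_{\alpha\in\mathbb X}(l(\alpha)-w(\alpha))$.
\end{thm}
\begin{proof} Let $B\subset\mathbb A/\mathcal O$ consist of the classes with at most simple poles, none of them in $S$ or in the support of $\mathfrak d$. Let $b\in B$ have polar divisor $\mathfrak c$, and let $G_{\mathfrak c}$ be the ray class group modulo $\mathfrak c$, of all degrees. Suppose that $\alpha\in\mathbb X$ factors through $G_{\mathfrak c}$. Unfolding \eqref{eq:fourier}, exactly as in Proposition 3.9 of \cite{Pal}, gives
\begin{equation}\label{eq:birch}
\sum_{y\in G_{\mathfrak c}}\psi_\pi([y,b])\alpha(y)t^{\deg y}=ct^{\deg\mathfrak d}L(\pi\otimes\alpha,t/q)\prod_{x|\mathfrak c}g_x.
\end{equation}
Here $v(c)=0$, and where $\alpha$ is unramified $g_x$ stands for $-1+\lambda_x\alpha(x)t^{\deg x}-\alpha(x)^2t^{2\deg x}$, of valuation $0$. So \eqref{eq:birch} has valuation $w(\alpha)-l(\alpha)$. We may choose $\mathfrak d$ prime to any given conductor, so $l(\alpha)-w(\alpha)\leq m(\pi)$ for all $\alpha\in\mathbb X$.

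Suppose that this is always strict. Divide $\psi_\pi$ by a value of least valuation and let $f\neq0$ be the reduction. The Sylow $p$-subgroup of the torsion of $G_{\mathfrak c}$ maps isomorphically onto the Sylow $p$-subgroup $P$ of $\mathrm{Pic}^0(\cC)(\mathbb F_q)$. Represent $u\in P$ by an id\`ele $y_u$, with $y_1=1$. After multiplying its components by roots of unity, there is an $h_u\in F^*$ such that $y_u^{|P|}/h_u$ is congruent to $1$ at every place. Then the $y_u$ represent the Sylow subgroup for all $\mathfrak c$ at once. Fourier inversion of \eqref{eq:birch} on the torsion of order prime to $p$ gives
\begin{equation}\label{eq:cosets}
\sum_{u\in P}f([yy_u,b])=0\qquad(y\in\mathbb A^*,\ b\in B).
\end{equation}
Fix $y$. The term of index $u$ is a function on the finite group $A_u=\mathbb A/(\mathcal O+(yy_u)^{-1}F)$, whose characters have the form $b\mapsto\tau(\eta yy_ub)$ with $\eta\in F$. Such a character kills $B$ only if $\eta$ vanishes at almost all places. So $B\to A_u$ is onto.

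For $u\neq1$ even $B\to A_1\times A_u$ is onto. Otherwise there are $\eta,\eta'\in F^*$ such that $\eta+\eta'y_u$ has residue zero at almost all places. Then $h_u=(-\eta/\eta')^{|P|}$, so the divisor of $y_u$ is principal, which is false.

Given elements $b_u\in A_1$ for $u\neq1$, we can therefore lift each $b_u$ to an element of $B$ which dies in $A_u$. Taking the differences of \eqref{eq:cosets} along these lifts removes every term except the one with $u=1$. Lemma \ref{lem:ihara}, with $r=|P|-1$, now gives $f=0$, a contradiction.
\end{proof}

\section{Dieudonn\'e lattices}

\begin{notn} From now on $\pi$ is tame. By Theorem 4.2.2 of \cite{Abe1} there is an irreducible overconvergent $F$-isocrystal $(M,\nabla,\Phi)$ of rank two on $\cC-S$, with determinant $K(-1)$, which has the Euler factors of $\pi$. The local $L$- and $\epsilon$-factors of $\pi$ and $M$, and of their twists, agree at every place (see also section 5 of \cite{Abe2}). In particular $M$ is tame, and it is unipotent at $S$ if $\mathfrak n$ is square-free. We take $\Phi$ relative to the absolute Frobenius. Its slopes lie in $[0,1]$ because $v(\lambda_x)\geq0$. The field $K$ will be enlarged freely. Let $\mathfrak o\supseteq W(\mathbb F_q)$ be its ring of integers, $\varpi$ a uniformiser and $\mathbf k$ an algebraic closure of $\mathfrak o/\varpi$.

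Choose a finite set $T\supseteq S$ of closed points and a tame Galois cover $Y\to\cC$ with group $\Gamma$, \'etale outside $T$, over which $M$ is unipotent. Lift $\cC$, $T$ and $Y$ to $W(\mathbb F_q)$. By Theorem 6.4.5 of \cite{Ked2}, $M$ extends canonically to a logarithmic $F$-isocrystal on $Y$ with nilpotent residues. We write $\Omega$ for the differentials with logarithmic poles above $T$, and $\sigma$ for a local lift of Frobenius which comes from $\cC$ and respects the logarithmic structure. Tensor products of bundles are written by juxtaposition.

Since the cover is tame, taking the $\Gamma$-invariants of the direct image is exact on equivariant coherent sheaves. We apply this functor tacitly to regard sheaves on $Y$ as sheaves on $\cC$.
\end{notn}

\begin{defn}\label{def:lattice} A \emph{lattice} is a $\Gamma$-equivariant, $\nabla$-stable vector bundle $D$ on the lift of $Y$ tensored with $\mathfrak o$ over $\mathbb Z_p$, such that $D[1/p]=M$. Reflexive modules on a regular surface are locally free, so lattices correspond to $\nabla$-stable lattices over a Cohen ring of $F$ tensored with $\mathfrak o$. In particular they do not depend on $Y$, and they descend to $\cC$ outside $S$.

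We call $D$ a \emph{Dieudonn\'e lattice} if $pD\subseteq\Phi\sigma^*D\subseteq D$. As the slopes lie in $[0,1]$, these exist: take a Dieudonn\'e crystal in $M$ (see 2.6.1 of \cite{Katz} and the appendix of \cite{KP}) and the reflexive hull of the sum of its translates under $\Gamma$ and $\mathfrak o$. By Cartier descent the condition says that there is a bundle $N$ with $pD\subseteq N\subseteq D$ such that $\varphi=\Phi/p$ maps $\sigma^*N$ isomorphically onto $D$. We let $\Lie(D)$ be $D/N$, regarded as a vector bundle on $\cC$. This defines $h(D)$.

The splitting $W(\mathbb F_q)\otimes\mathfrak o=\prod_{i\in\mathbb Z/d}\mathfrak o$ gives summands $N_i\subseteq D_i$, numbered so that $\varphi:\sigma^*N_i\cong D_{i+1}$. At the generic point $N_i\subseteq D_i$ has two elementary divisors. Their valuations lie in $[0,1]$, and the sum of all $2d$ valuations is $d$. We call $D$ \emph{balanced} if the sum is $1$ for each $i$. After enlarging $K$, any Dieudonn\'e lattice can be balanced by rescaling the $D_i$. For balanced $D$ we call $i$ \emph{large} if the two valuations are $0$ and $1$, and \emph{small} otherwise.
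\end{defn}

\begin{notn}\label{not:red} Let $D$ be balanced. Write $X=\cC\times_{\mathbb F_p}\mathbf k=\coprod_iX_i$, and let $\Fr:X_{i+1}\to X_i$ be the $\mathbf k$-linear Frobenius. Put $H_i=D_i\otimes_{\mathfrak o}\mathbf k$ and $H'_i=N_i\otimes_{\mathfrak o}\mathbf k$. They are reductions of the same bundle, so $\chi(H_i)=\chi(H_i')$. They have degree zero if $\mathfrak n$ is square-free.

Inclusion and multiplication by $p$ induce $\iota:H'_i\to H_i$ and $\kappa:H_i\to H'_i$, with $\iota\kappa=\kappa\iota=0$. Both vanish if $i$ is small, and both have generic rank one if $i$ is large. Put
$$\gamma_i=\ker\iota,\qquad\omega_i=\ker\kappa,\qquad\vartheta_i=\kappa\nabla\iota:H_i'\to\gamma_i\Omega.$$
The map $\vartheta_i$ is linear. For large $i$ it is the Kodaira--Spencer map, and it vanishes exactly when $\omega_i$ is horizontal. We call $D$ \emph{good} if $\vartheta_i\neq0$ for every large $i$. Equivalently, $\ker\vartheta_i=\gamma_i$ for every $i$.

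If $\sigma(z)$ is changed by $pc$, where $z$ is a local coordinate, then $\varphi(n)$ changes by $\sum_{m\geq1}(p^{m-1}/m!)c^m\Phi(\nabla_{d/dz}^mn)$. Modulo $\varpi$ we have $\Phi=\varphi\kappa$. So the reduction of $\varphi$ is independent of $\sigma$ on $\ker\vartheta_i$, and also on $H_i'/\gamma_i$. We use it to regard $\Fr^*\ker\vartheta_i$ as a subbundle of $H_{i+1}$.
\end{notn}

\begin{defn} A non-zero map $\varphi:\Fr^*\cL_i\to\cL_{i+1}$ of line bundles is \emph{admissible} if its zero divisor $\delta$ avoids $S$ and has multiplicities at most $p-1$. We enlarge $T$ so that $\delta$ lies above it, and give $\cL_{i+1}$ the logarithmic connection which kills $\varphi(\cL_i)$. A \emph{twisting datum} $\cL$ is a family of line bundles $\cL_i$ on the $X_i$ with admissible maps for all $i\in\mathbb Z/d$.
\end{defn}

\begin{lemma}\label{lem:cartier} Let $\Fr^*\cL_i\to\cL_{i+1}$ be admissible.
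\begin{enumerate}
\item[$(i)$] The kernel of $\nabla$ on $H_{i+1}\cL_{i+1}$ is $\varphi((\ker\vartheta_i)\cL_i)$.
\item[$(ii)$] The inverse Cartier operator
$$C^{-1}:\gamma_i\cL_i\Omega\to H_{i+1}\cL_{i+1}\Omega/\nabla(H_{i+1}\cL_{i+1})$$
has kernel $\vartheta_i(H'_i\cL_i)$.
\item[$(iii)$] Every horizontal line subbundle of $H_{i+1}$ is $\Fr^*\ell'$ for some $\ell'\subseteq\ker\vartheta_i$.
\end{enumerate}
\end{lemma}
\begin{proof} We work locally, on $Y$ near $S$ and on $\cC$ elsewhere. Choose $z$ such that $dz/z$ generates $\Omega$, take $\sigma(z)=z^p$, and write $\vartheta_i=\theta\,dz/z$. At a point where $\delta$ has multiplicity $c$, the module $H_{i+1}\cL_{i+1}$ is the direct sum of the $z^a\varphi(H_i'\cL_i)$ with $-c\leq a<p-c$. As $\Phi$ is horizontal,
$$\nabla(z^a\varphi(n))=z^a\varphi((a+\theta)n)\,dz/z.$$
Since $\theta^2=0$, only the summand with $a=0$ contributes to the kernel and the cokernel. This gives $(i)$ and $(ii)$. The formula also shows that the $p$-curvature is nilpotent. So a horizontal line is generically spanned by a horizontal section, and $(iii)$ follows from $(i)$.
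\end{proof}

\section{The upper bound}

\begin{notn}\label{not:twist} For $\alpha\in\mathbb X$ enlarge $Y$ so that $\alpha$ factors through $\Gamma$. The unit-root crystal of $\alpha$ reduces to a line bundle on $Y\times_{\mathbb F_p}\mathbf k$ on which Frobenius is an isomorphism. Its invariants form a twisting datum $\cL_\alpha$.

Conversely, a twisting datum $\cL$ is defined over a finite field and is an \'etale $\varphi$-module of rank one away from $\delta$. So it agrees generically with $\cL_\alpha$ for some $\alpha\in\mathbb X$. Let $a(x)\in\mathbb Q$ be the order at $x\in X$ of a local generator of $\cL$, measured against the line bundle on the cover. Then $pa(\Fr\,x)=\delta(x)+a(x)$, so $a(x)=\sum_{n\geq1}\delta(\Fr^{-n}x)p^{-n}\in[0,1]$. The invariants are characterised by $0\leq a<1$. Therefore $\cL=\cL_\alpha(-T_0)$, where $T_0$ is the sum of those closed points of $\cC$ above which $\delta$ is identically $p-1$.
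\end{notn}

\begin{lemma}\label{lem:gauss} We have $w(\alpha)=-\sum_i\deg(\cL_{\alpha,i})$.
\end{lemma}
\begin{proof} Let $s$ be a rational generator of $\cL_\alpha$ and write $\varphi(s)=us$, so that $(u)=\delta+\Fr^*(s)-(s)$. At a closed point away from these divisors, $\alpha$ reduces to the product of the values of $u$ at the points above it. Let $f\in F^*$ be a unit along these divisors and along $T$. It takes the same value on $\Fr^*(s)$ and on $(s)$, so Weil reciprocity gives $u((f))=f(\delta)$. By the product formula, $\alpha_x$ therefore reduces on units to $f\mapsto\prod_{\bar x|x}f(\bar x)^{-\delta(\bar x)}$. Stickelberger's theorem gives $w(\alpha)=\deg(\delta)/(p-1)$, and $\deg(\delta)=(1-p)\sum_i\deg(\cL_{\alpha,i})$.
\end{proof}

\begin{defn} Let $D$ be balanced, and let $D_\alpha$, $N_\alpha$ be the twists by the crystal of $\alpha$. Consider the complexes
$$\mathcal N=[N_\alpha\to D_\alpha\Omega],\qquad\mathcal D=[D_\alpha\to D_\alpha\Omega]$$
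on $\cC$, in degrees $0$ and $1$. Let $\iota:\mathcal N\to\mathcal D$ be the inclusion. The local maps $\Phi/p$, given in degree one by $\Phi\otimes(\sigma^*/p)$, glue by Taylor's formula to a map $\varphi:\mathcal N\to\mathcal D$ in the derived category (see section 5 of \cite{KT}). Let $R$ be the discrete valuation ring $\mathfrak o[t]_{(\varpi)}$, and let $\cK$ be the cone of $\iota-t\varphi:\mathcal N\otimes R\to\mathcal D\otimes R$. The complexes $R\Gamma(\mathcal N)$ and $R\Gamma(\mathcal D)$ are perfect and $\iota[1/p]$ is an isomorphism, so the groups $H^j(\cK)$ have finite length. Put
$$\mu(D,\alpha)=v(\varpi)\cdot\mathrm{length}_R\,H^1(\cK)\geq0.$$
\end{defn}

\begin{thm}\label{thm:mu} We have $l(\alpha)-w(\alpha)=d(h(D)+g-1)-\mu(D,\alpha)$.
\end{thm}
\begin{proof} Put $\Lambda=\prod_j\det_K(1-t\Phi/p\,|\,H^j(\mathcal D)[1/p])^{(-1)^{j+1}}$. The complex $R\Gamma(\mathcal D)[1/p]$ computes the rigid cohomology of $M\otimes\alpha$ on $\cC-T$ (see section 4 of \cite{KT}). The analogous product for cohomology with compact support is $L(\pi\otimes\alpha,t^d/q)$ without its factors at $T$, by the trace formula \cite{ELS}. The two cohomologies differ by the kernels and the cokernels of the residues at $T$. The kernels restore the missing Euler factors. The cokernels carry a Tate twist, so their slopes are at least $1$ and they contribute units of $R$. Hence $v(\Lambda)=-l(\alpha)$.

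The cone of $\iota$ is $D_\alpha/N_\alpha$. Comparing the determinants of $\iota$ and of $\iota-t\varphi$, we obtain
$$l(\alpha)=v(\varpi)\big(\chi(\cK)-\chi(D_\alpha/N_\alpha)\big),$$
where $\chi$ denotes the alternating sum of the lengths of the cohomology groups. As $D$ is balanced, $D_i/N_i$ has generic length $1/v(\varpi)$. So the Riemann--Roch theorem and Lemma \ref{lem:gauss} give
$$-v(\varpi)\chi(D_\alpha/N_\alpha)=d(h(D)+g-1)+w(\alpha).$$

It remains to see that $H^j(\cK)=0$ for $j\neq1$. The map $\iota$ is surjective on $H^2$. Hence so is $\iota-t\varphi$, by reduction modulo $\varpi$, and $H^j(\cK)=0$ for $j\geq2$. The map $\varphi$ is injective on $H^0(\mathcal N/\varpi)$, hence so is $\iota-t\varphi$. Thus $H^{-1}(\cK/\varpi)=0$, which forces $H^j(\cK)=0$ for $j\leq0$.
\end{proof}

\begin{notn}\label{not:AB} Let $D$ be good and let $\cL$ be a twisting datum. Put
$$\cA_i=H_i\cL_i\Omega/\nabla\iota(H_i'\cL_i),\qquad\cB_i=H_i\cL_i\Omega/\nabla(H_i\cL_i).$$
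Let $\cA$ and $\cB$ be their sums, viewed as sheaves of $\mathbf k$-vector spaces on $\cC$. Let $\iota:\cA_i\to\cB_i$ be the projection, and let $\varphi=C^{-1}\kappa:\cA_i\to\cB_{i+1}$. If $i$ is small, then $\cA_i=H_i\cL_i\Omega$ and $\varphi=0$. If $i$ is large, then Lemma \ref{lem:cartier} and the equality $\ker\vartheta_i=\ker\iota$ give
\begin{equation}\label{eq:kerphi}
\ker(\varphi|\cA_i)=\omega_i\cL_i\Omega,\qquad\varphi(\cA_i)\cong\gamma_i\cL_i\Omega/\vartheta_i(H_i'\cL_i).
\end{equation}
The last sheaf has finite length.
\end{notn}

\begin{prop}\label{prop:crit} Let $\alpha$ be the character of $\cL$. If the equation $\iota c=t\varphi c$ has no non-zero solution $c\in H^0(\cA)[t]$, then $\mu(D,\alpha)=0$.
\end{prop}
\begin{proof} By the previous proof $H^1(\cK)[\varpi]=H^0(\cK/\varpi)$. Extend scalars to $\mathbf k(t)$, and suppose first that $\cL=\cL_\alpha$. The cohomology sheaf of $\mathcal N/\varpi$ in degree zero is $\bigoplus\gamma_i\cL_i$. It is killed by $\iota$, and $\varphi$ maps it isomorphically onto that of $\mathcal D/\varpi$, by Lemma \ref{lem:cartier}. The cohomology sheaves in degree one are $\cA$ and $\cB$. So $\mathcal H^{-1}(\cK/\varpi)=0$ and $\mathcal H^0(\cK/\varpi)$ is the kernel of $\iota-t\varphi$ on $\cA\otimes\mathbf k(t)$. The claim follows.

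In general $\cL=\cL_\alpha(-T_0)$. At $x\in T_0$ fix one lift $\sigma$. The complexes formed with $\cL$ are subcomplexes of those formed with $\cL_\alpha$, and the quotients consist of the fibres at $x$. On these $\varphi$ is bijective in degree zero and $\iota$ is bijective in degree one, so $\iota-t\varphi$ is bijective in both degrees. Hence $\cL$ and $\cL_\alpha$ give the same kernel sheaf.
\end{proof}

\section{Good lattices}

\begin{prop}\label{prop:ordlattice} If $\pi$ is ordinary, there is a balanced lattice with $\vartheta_i\neq0$ for every $i$.
\end{prop}
\begin{proof} Let $D$ be a Dieudonn\'e lattice. Since $\Phi$ is not nilpotent modulo $\varpi$, every $N_i\subseteq D_i$ has an elementary divisor of valuation $1$. So $D$ is balanced and every $i$ is large. For the same reason $\omega_{i+1}\neq\Fr^*\gamma_i$. If $\vartheta_i\neq0$, then $\omega_{i+1}$ is not horizontal, by Lemma \ref{lem:cartier}$(iii)$, so $\vartheta_{i+1}\neq0$. It therefore suffices to exclude the possibility that all $\vartheta_i$ vanish for all $D$.

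In that case $\omega_{i+1}=\Fr^*\ell_i'$ for some $\ell'_i$. Let $D'\subset D$ and $N'\subset N$ be the preimages of $\bigoplus\omega_i$ and $\bigoplus\ell'_i$. As $\iota(\ell_i')\subseteq\omega_i$ and $\kappa(\omega_i)=0$, we have $pD'\subseteq N'\subseteq D'$. So $D'$ is a Dieudonn\'e lattice. At the generic point let $M^0$ be the unit-root part of $M$. The reduction of $D\cap M^0$ is $\bigoplus\Fr^*\gamma_i$. Hence $D'$ and $D$ have the same image in $M/M^0$, while $D'\cap M^0=\varpi(D\cap M^0)$.

Repeating the construction and intersecting, we get a complement to $M^0$ which is stable under $\nabla$ and $\Phi$. The corresponding projector extends over $\cC-S$ by de Jong's full faithfulness theorem (Theorem 1.1 of \cite{dJ}), and it is overconvergent by Kedlaya's (Theorem 1.1 of \cite{Ked1}). This contradicts the irreducibility of $M$.
\end{proof}

When $S=\emptyset$, call a lattice \emph{semistable} if every horizontal line subbundle of every $H_i$ has degree at most zero.

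\begin{prop}\label{prop:sslattice} If $S=\emptyset$, there is a good semistable lattice. If moreover $M$ is isoclinic, it can be taken of height zero.
\end{prop}
\begin{proof} Suppose first that the generic slopes are equal. Then $p^{-1/2}\Phi$ is unit-root, so there is a lattice with $N=p^{1/2}D$. Every $i$ is small and $h(D)=0$. As $H_i\cong(\Fr^d)^*H_i$, there is no line subbundle of positive degree.

Now let the generic slopes be distinct. By Langton's theorem for connections (Theorem 5.1 of \cite{Lan}), a connection which is semistable on the generic fibre has a model with semistable reduction. Horizontal subbundles in characteristic zero have degree zero, so there is a semistable lattice $D$. We show that it becomes a good lattice after rescaling the $D_i$.

No $H_i$ has a line subbundle of degree zero. Otherwise $H_i$ and all its Frobenius pull-backs are semistable vector bundles of degree zero, so a non-zero map $(\Fr^{nd})^*H_i\to H_i$ vanishes nowhere. Apply this to the reduction of the primitive multiple of $\Phi^{nd}$. We find that the least valuation of an entry of $\Phi^{nd}$ is the same at all points, for every $n$. So the Newton polygon is constant, and the slope filtration (see 2.6 of \cite{Katz}) makes $M$ reducible on the proper curve $\cC$. This is false.

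Scale $\Phi:\sigma^*D_i\to D_{i+1}$ so that its generic elementary divisors have valuations $0$ and $e_i\geq0$. If $e_i>0$, its reduction is a horizontal map of rank one, with kernel $\Fr^*\omega$ for a line subbundle $\omega\subset H_i$. The image has degree at most zero, so $\deg\omega\geq0$. By the last paragraph $\deg\omega>0$, so $\omega$ is not horizontal.

Suppose that $e_i>1$. At the generic point the kernel of the scaled map modulo $p\varpi$ is then a horizontal direct summand of rank one. By Cartier descent modulo $p$ it is spanned by $\sigma^*b_1+pu\,\sigma^*b_2$, for some $u$ and some basis $b_1,b_2$ of $D_i$ with $b_1$ reducing into $\omega$. Take $\sigma(z)=z^p$, and let $\beta\,dz/z$ be the coefficient of $b_2$ in $\nabla b_1$. Horizontality says that $\sigma(\beta)\,dz/z+du\equiv0$ modulo $\varpi$. The Cartier operator gives $\beta\equiv0$, so $\omega$ is horizontal, a contradiction.

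Thus all $e_i\leq1$, and rescaling gives a balanced Dieudonn\'e lattice. If $i$ is large, then $\omega_i=\omega$ is not horizontal.
\end{proof}

\section{The ordinary case}

Our twisting data will be given by divisors. Let $Q_i$ and $Q_i^+$ be divisors on $X_i$ avoiding $S$, such that all multiplicities of $Q_{i+1}-\Fr^*Q_i^+$ lie in $[0,p-1]$. Let $g_i$ be a function with divisor $Q_i^+-Q_i$. Put $\cL_i=\mathcal O_{X_i}(Q_i)$ and $\varphi(f)=\Fr^*(f/g_i)$. This is a twisting datum, and its connection is the usual derivative. The next lemma lets us ignore linear equivalence while choosing the divisors.

\begin{lemma}\label{lem:lang} Let $\mathfrak m$ be an effective divisor on $\cC$ and let $I\subseteq\mathbb Z/d$ be non-empty. For $i\in I$ let $i'$ be the next element of $I$, and let $f:X_{i'}\to X_i$ be the corresponding positive power of $\Fr$. Let $A_i$ be divisors on $X_i$ prime to $\mathfrak m$, with $\sum_{i\in I}\deg A_i=0$. Then there are reduced effective divisors $B_i$ on $X_i$, avoiding any given finite set, and functions $g_i\equiv1$ modulo $\mathfrak m$, such that $(g_i)=A_i+B_i-f_*B_{i'}$.
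\end{lemma}
\begin{proof} Let $J_i$ be the generalised Jacobian of $X_i$ with modulus $\mathfrak m$. The maps $f_*$ have zero differential. So, as in Lang's theorem, the endomorphism $(b_i)\mapsto(b_i-f_*b_{i'})$ of the connected group $\prod J_i$ is surjective. By the condition on degrees there are thus ray classes $b_i$ of arbitrarily large degree with $A_i+b_i-f_*b_{i'}=0$. By Bertini's theorem a ray class of large degree contains a reduced effective divisor avoiding a given finite set.
\end{proof}

\begin{lemma}\label{lem:pencil} Let $\iota,\varphi:A\to B$ be $\mathbf k$-linear maps, with $\iota$ surjective and $\varphi$ of finite rank. Put $V=\ker\iota\cap\ker\varphi$. Let $W$ be the space consisting of zero and the leading coefficients of the solutions $c\in A[t]$ of $\iota c=t\varphi c$. Then
$$V\subseteq W\subseteq\ker\varphi\cap\iota^{-1}(\varphi A)\quad\text{and}\quad\dim W/V=\dim(\ker\iota)/V.$$
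\end{lemma}
\begin{proof} The inclusions follow by comparing coefficients. All coefficients of a solution lie in $A'=\iota^{-1}(\varphi A)$, so we may pass to the finite-dimensional spaces $A'/V$ and $\varphi A$. There $\iota$ is surjective, hence so is $\iota-t\varphi$ over $\mathbf k(t)$, and the two kernels have the same dimension. Finally, the leading coefficients of the polynomial vectors in an $r$-dimensional $\mathbf k(t)$-subspace form an $r$-dimensional $\mathbf k$-space.
\end{proof}

\begin{thm}\label{thm:ord} If $\vartheta_i\neq0$ for every $i$, then $\mu(D,\alpha)=0$ for some $\alpha\in\mathbb X$.
\end{thm}
\begin{proof} Put $G_{i+1}=H_{i+1}/\Fr^*\gamma_i=\Fr^*(H_i'/\gamma_i)$. Choose a finite set $S'\supseteq T$ outside which $\vartheta_i$ maps onto $\gamma_i\Omega$ and $\omega_{i+1}\to G_{i+1}$ is an isomorphism, for all $i$. Consider first the trivial twisting datum, with $T=S'$.

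Call a rational section of $\bigoplus\omega_i\Omega$ \emph{exact} if it dies in the generic stalk of $\cB$. Outside $S'$, Lemma \ref{lem:cartier}$(ii)$ gives $\cB_i=G_i\Omega/\nabla G_i$. There the exact sections are just the exact differentials with values in the Frobenius pull-backs $G_i$. So at a point outside $S'$ they never have a simple pole, and their polar parts of order at most $p$ form a space of dimension $p-1$.

For $x\in S'$ apply Lemma \ref{lem:pencil} to the stalks $\cA_x$ and $\cB_x$, obtaining $V_x\subseteq W_x$. By \eqref{eq:kerphi} the elements of $W_x$ are exact sections. The torsion of $\cB_x$, as a module over the $p$-th powers, has finite length. So $V_x$ contains all exact sections which vanish to high order at $x$.

Let $P$ be a reduced divisor on $X$ avoiding $S'$. Let $\mathcal U(P)$ be the sheaf of exact sections which lie in $W_x$ for $x\in S'$, have poles of order at most $p$ on $P$, and are regular elsewhere. The sheaves $\mathcal U(0)$ and $\ker\iota\subset\cA$ agree outside $S'$, so by Lemma \ref{lem:pencil} they have the same Euler characteristic. As $\ker\iota=\bigoplus\nabla H_i/\nabla\iota H_i'$, this number is
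$$\sum_i\big(\chi(H_i)-\chi(\gamma_{i-1})-\chi(H_i')+\chi(\gamma_i)\big)=0.$$
Hence $\chi(\mathcal U(P))=(p-1)\deg P$. For a large $n$ independent of $P$, the sheaf $\mathcal U(P)$ contains $\bigoplus\nabla(G_i((p-1)P-nS'))$ with quotient of finite length. Take $P$ of large degree on every $X_i$. Then $H^1(\mathcal U(P))=0$, and $H^0(\mathcal U(P))$ has dimension $(p-1)\deg P$. Choosing points one at a time, we find a reduced divisor $Z$ on $X$ of degree $(p-1)\deg P$, avoiding $S'$ and $P$, on which no non-zero element of $H^0(\mathcal U(P))$ vanishes.

Let $\mathfrak m$ be a divisor with support $S'$ which kills all $\gamma_i\Omega/\vartheta_iH_i'$. Write $P_i$, $Z_i$ for the parts of $P$, $Z$ on $X_i$, and put
$$Q_i=(p-1)P_i-2Z_i-B_i,\qquad Q^+_{i-1}=-\Fr_*(Z_i+B_i).$$
Since $\deg Z=(p-1)\deg P$, Lemma \ref{lem:lang} with $I=\mathbb Z/d$ provides reduced divisors $B_i$, avoiding $S'$, $P$ and $Z$, such that $Q_i^+-Q_i=(g_i)$ with $g_i\equiv1$ modulo $\mathfrak m$. The non-zero multiplicities of $Q_i-\Fr^*Q_{i-1}^+$ are $p-1$ or $p-2$, so we get a twisting datum. By the choice of $\mathfrak m$, its maps $\iota$ and $\varphi$ at $x\in S'$ are those of the trivial datum.

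Let $\xi$ be the leading coefficient of a non-zero global solution of $\iota c=t\varphi c$ for this datum. By \eqref{eq:kerphi} it is an exact section of $\bigoplus\omega_i\Omega(Q_i)$, and it lies in $W_x$ for $x\in S'$. It has poles of order at most $p$ on $P$, and it vanishes on $Z$. At the other points outside $S'$ it has at most simple poles, so it is regular there. Thus $\xi$ is a section of $\mathcal U(P)$ vanishing on $Z$, and $\xi=0$. This is absurd, so Proposition \ref{prop:crit} applies.
\end{proof}

\section{The unramified case}

When $i$ is small a point imposes two conditions instead of one, and the points can no longer be chosen greedily. The substitute is the following lemma.

\begin{lemma}\label{lem:interp} Let $H$ be a bundle of rank two on a smooth irreducible curve over $\mathbf k$, and let $U$ be a space of rational sections of dimension $2e$. For a line subbundle $\ell$ let $U_\ell$ be the subspace of sections lying in $\ell$. If $\dim U_\ell\leq e$ for all $\ell$, then no non-zero element of $U$ vanishes at $e$ general points.
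\end{lemma}
\begin{proof} Remove the poles from the curve. Let $k$ be maximal such that some $k$ points impose $2k$ conditions, and suppose that $k<e$. Such $k$-tuples $\mathbf x$ form a dense open set $\Sigma$. The subspace $U(\mathbf x)$ vanishing on $\mathbf x\in\Sigma$ has dimension $2(e-k)\geq2$. By maximality it lies in a line subbundle $\ell(\mathbf x)$.

If $\mathbf x,\mathbf x'\in\Sigma$ differ in one entry, then the new point imposes at most one condition on $U(\mathbf x)$. So $U(\mathbf x)\cap U(\mathbf x')\neq0$ and $\ell(\mathbf x)=\ell(\mathbf x')$. Any two elements of $\Sigma$ are joined within $\Sigma$ to a general third one by such changes. Hence $\ell=\ell(\mathbf x)$ is constant, and $U(\mathbf x)=U_\ell(\mathbf x)$. General points impose one condition each on $U_\ell$. Therefore $\dim U_\ell=2(e-k)+k>e$, a contradiction.
\end{proof}

\begin{defn} In the rest of this chapter $S=\emptyset$, and $D$ is good and semistable, with at least one small index. Consider two consecutive small indices, renumbered as $-1$ and $r$, so that $0,\dots,r-1$ are large. Treat $X_{-1},\dots,X_r$ as distinct curves and identify their underlying spaces by $\Fr$. For $j\leq r$ call a sequence of divisors $Q=(Q_{-1},\dots,Q_j)$ \emph{admissible} if all multiplicities of each $Q_{i+1}-pQ_i$ lie in $[0,p-1]$. Let $T$ lie below their supports, and form $\cA_i$ and $\cB_i$ with $\cL_i=\mathcal O_{X_i}(Q_i)$.

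Let $\mathcal V_j$ be the sheaf of those $(\xi_0,\dots,\xi_j)\in\cA_0\oplus\dots\oplus\cA_j$ for which
$$\iota\xi_0=0,\qquad\iota\xi_i=\varphi\xi_{i-1}\quad(1\leq i\leq j).$$
Let $\cW_j=\cW_j(Q)$ be the sheaf of such tuples together with a representative $\eta\in H_j\Omega(Q_j)$ of $\xi_j$. Put $\mathcal V_{-1}=\cW_{-1}=0$. Note that $\cW_r=\mathcal V_r$.
\end{defn}

\begin{lemma}\label{lem:W} The following hold.
\begin{enumerate}
\item[$(i)$] We have $\chi(\cW_j)=2(\deg Q_j-\deg Q_{-1})$.
\item[$(ii)$] At a point outside $Q_{-1},\dots,Q_{j-1}$, the $\xi_i$ with $i<j$ have regular representatives, and $\eta$ is the sum of a regular form and an element of $\nabla(H_j(Q_j))$. In particular $\cW_j$ is unchanged when $T$ grows.
\item[$(iii)$] If $Q'\leq Q$ are both admissible, then $\cW_j(Q')\to\cW_j(Q)$ is injective.
\end{enumerate}
\end{lemma}
\begin{proof} By Lemma \ref{lem:cartier} there are exact sequences, for $j\geq0$,
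\begin{gather}
0\to(H_j'/\gamma_j)(Q_j)\xrightarrow{\nabla\iota}\cW_j\to\mathcal V_j\to0,\label{eq:seq1}\\
0\to H_j(Q_j)/\varphi(\gamma_{j-1}(Q_{j-1}))\xrightarrow{\nabla}\cW_j\to\mathcal V_{j-1}\to0.\label{eq:seq2}
\end{gather}
As $\gamma_{-1}=H'_{-1}$ and all $H_i$, $H_i'$ have degree zero, $(i)$ follows by induction. Claim $(ii)$ follows by induction on $i$, since $C^{-1}$ preserves regularity.

For $(iii)$ it suffices to show that a local section of $\cW_j(Q')$ which vanishes generically is zero. Certainly $\eta=0$, so $\xi_j=0$. If $\xi_i=0$, then $\varphi\xi_{i-1}=0$. So $\xi_{i-1}$ is a section of a line bundle, by \eqref{eq:kerphi}, and it vanishes too.
\end{proof}

\begin{prop}\label{prop:chain} For $-1\leq j\leq r$ there is an admissible sequence $(Q_{-1},\dots,Q_j)$ of divisors of equal degree such that $H^0(\cW_j)=0$.
\end{prop}
\begin{proof} For $j=-1$ take $Q_{-1}=0$. Suppose that we have such a sequence for some $j<r$. Then also $H^1(\cW_j)=0$, so $H^1(\mathcal V_j)=0$ by \eqref{eq:seq1}. Write $H=H_{j+1}$, and let $J$ be the line bundle $\Omega(pQ_j)$ on $X_{j+1}$, formed with the present $T$. Let $P$ be a reduced divisor of large degree $n$ avoiding $T$. Put
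$$Q_{j+1}=pQ_j+(p-1)P,\qquad e=(p-1)(n+\deg Q_j),\qquad U=H^0(\cW_{j+1}).$$
For large $n$ we have $H^1(H(Q_{j+1}))=0$. Then $H^1(\cW_{j+1})=0$ by \eqref{eq:seq2}, and $\dim U=2e$.

An element of $U$ is determined by its form $\eta$. Indeed, if $\eta=0$ and $j\geq0$, then $\xi_j$ is a global section of $\omega_j\Omega(Q_j)$ by \eqref{eq:kerphi}. So $(\xi_0,\dots,\xi_j)$ lifts to $H^0(\cW_j)=0$. By Lemma \ref{lem:W}$(ii)$ we may thus regard $U$ as a space of sections of $HJ(pP)$. We claim that for large $n$,
\begin{equation}\label{eq:claim}
\dim U_\ell\leq e\quad\text{for every line subbundle }\ell\subset H.
\end{equation}

First we bound the polar parts at $y\in P$. Let $z$ be a coordinate at $y$. Choose a basis $b_1,b_2$ of $H$ with $\nabla b_k\equiv0$ modulo $z^{p-1}$, such that $\ell$ is spanned by $b_1+ub_2$ with $u(y)=0$. By Lemma \ref{lem:W}$(ii)$ the two coordinates of $\eta\in U$ have no residue at $y$. So if $\eta=f(b_1+ub_2)\,dz$, then $f$ has a pole of order at most $p$ and
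$$\mathrm{Res}_y(f\,dz)=\mathrm{Res}_y(fu\,dz)=0.$$
Hence the polar parts of $U_\ell$ at $y$ span at most $p-1$ dimensions. They span at most $p-2$ if $u'(y)\neq0$, that is, if the second fundamental form of $\ell$ is non-zero at $y$. Put $s=|\deg Q_j|$ and $c=\deg J+ps$. There are three cases.

\emph{Case 1: $\deg\ell<-c$.} An element of $U_\ell$ with poles at only $s$ given points of $P$ is a section of a line bundle of negative degree. So $\dim U_\ell\leq(p-1)(n-s)\leq e$.

\emph{Case 2: $\deg\ell\geq-c$ and $\ell$ is not horizontal.} The second fundamental form has at most $2g-2+2c$ zeros. So
$$\dim U_\ell\leq\dim H^0(HJ)+(p-2)n+2g-2+2c,$$
which is at most $e$ for large $n$.

\emph{Case 3: $\deg\ell\geq-c$ and $\ell$ is horizontal.} Then $\ell=\Fr^*\ell'$ with $\ell'\subseteq\gamma_j$, and $\deg\ell'\leq0$ by semistability. For $\eta\in U_\ell$ the Cartier operator gives a global section $C\eta$ of $\ell'\Omega(Q_j)$, and the class of $\eta$ in $\cB_{j+1}$ is $C^{-1}(C\eta)$. We show that $C\eta=0$. If $j=-1$, this class is zero and $C^{-1}$ is injective, as $\vartheta_{-1}=0$. If $j\geq0$, the class equals $C^{-1}\kappa\xi_j$. By Lemma \ref{lem:cartier}$(ii)$, $\xi_j$ then has local representatives $\eta'$ with $\kappa\eta'=C\eta$. They are unique because $\ker\vartheta_j=\ker\iota$. So they glue to an element of $H^0(\cW_j)=0$, and again $C\eta=0$.

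Therefore $U_\ell$ consists of sections of $\nabla(\ell(Q_{j+1}))\cong\ell(Q_{j+1})/\ell'(Q_j)$. For large $n$, uniformly in $\ell$, this sheaf has no $H^1$. Its Euler characteristic is $(p-1)\deg\ell'+e\leq e$. This proves \eqref{eq:claim}.

By Lemma \ref{lem:interp} there is a reduced divisor $Z$ of degree $e$, avoiding $T$ and $P$, on which no non-zero element of $U$ vanishes. Put $Q_i'=Q_i-Z$ for $i\leq j$ and $Q'_{j+1}=Q_{j+1}-2Z$. This sequence is admissible. Its degrees are equal, since $\deg Q_{j+1}=\deg Q_j+e$. By Lemma \ref{lem:W}$(iii)$, $H^0(\cW_{j+1}(Q'))$ injects into $U$. The forms in the image lie in $H\Omega(Q'_{j+1})$, so they vanish on $Z$. Hence this group is zero.
\end{proof}

\begin{thm}\label{thm:unr} If $S=\emptyset$ and $D$ is good and semistable, then $\mu(D,\alpha)=0$ for some $\alpha\in\mathbb X$.
\end{thm}
\begin{proof} Let $I$ be the set of small indices. If $I=\emptyset$, Theorem \ref{thm:ord} applies. Otherwise apply Proposition \ref{prop:chain} between each $i\in I$ and the next element $i'$. We get a sequence $(Q_i^+,Q_{i+1},\dots,Q_{i'})$ with $\deg Q_i^+=\deg Q_{i'}$ whose sheaf $\cW_r$ has no global sections.

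The divisors $A_i=Q_i^+-Q_i$, for $i\in I$, have total degree zero. Take $B_i$ as in Lemma \ref{lem:lang}, with trivial modulus and avoiding $T$. Subtract $B_{i'}$ from every member of the sequence ending at $i'$. The sequences stay admissible, and $H^0(\cW_r)$ stays zero by Lemma \ref{lem:W}$(iii)$. Now $Q_i^+-Q_i$ is principal for $i\in I$. Putting $Q_i^+=Q_i$ and $g_i=1$ for large $i$, we obtain a twisting datum.

Since $\varphi$ vanishes on $\cA_i$ for $i\in I$, the equation $\iota c=t\varphi c$ splits into one system for each sequence. After the components of $c$ are rescaled by powers of $t$, this is the system defining $H^0(\mathcal V_r)\otimes\mathbf k(t)=0$. We conclude by Proposition \ref{prop:crit}.
\end{proof}

\section{Proofs of the main results}

\begin{proof}[Proof of Theorem \ref{thm:main}] By Theorems \ref{thm:detect} and \ref{thm:mu}, every balanced lattice satisfies
\[
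m(\pi)=d(h(D)+g-1)-\min_{\alpha\in\mathbb X}\mu(D,\alpha).
\]
This gives the inequality. It also gives equality, with $h(\pi)=h(D)$, as soon as some $\mu(D,\alpha)$ vanishes. For ordinary $\pi$ use Proposition \ref{prop:ordlattice} and Theorem \ref{thm:ord}. For $S=\emptyset$ use Proposition \ref{prop:sslattice} and Theorem \ref{thm:unr}.

Finally, let $\mathfrak n$ be square-free and $x\in S$. The residue of $M$ at $x$ is non-zero and lowers slopes by one, so $\Phi$ has slopes $0$ and $1$ on the fibre at $x$. Hence $\Phi$ is not nilpotent modulo $\varpi$. It is then not nilpotent at almost all closed points either, so $\pi$ is ordinary.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:ell}] For $\alpha\in\mathbb X$ the proof of Theorem 6.9 of \cite{Pal} shows that
$$l(\alpha)\leq\tfrac d{12}\deg(\Delta_E)+v(\epsilon(\alpha^{-1})).$$
This step uses neither the class number nor tameness of $E$. By (3.9.5) and (3.9.10) of \cite{Pal} we have $v(\epsilon(\alpha^{-1}))=d(g-1)+w(\alpha)$. So Theorem \ref{thm:detect} gives \eqref{eq:pal}.

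If $E$ is tame, it is semistable over $Y$. Let $D$ be its logarithmic Dieudonn\'e crystal, tensored with $\mathfrak o$. Then $D/N$ is the Lie algebra of the N\'eron model over $Y$, tensored with $\mathfrak o$ (section 5 of \cite{KT}). For a tame cover the invariants form the Lie algebra of the N\'eron model over $\cC$, by Theorem 4.2 of \cite{Edi}. So $h(D)=\frac1{12}\deg(\Delta_E)$. If $j(E)\notin F^p$, the Kodaira--Spencer map is non-zero, and Theorem \ref{thm:ord} applies to $D$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:main}] Take $Y=\cC$ and $T=S$. Let $D$ be the lattice of Proposition \ref{prop:sslattice} if $S=\emptyset$, and that of Proposition \ref{prop:ordlattice} otherwise. Then $-h(\pi)$ is the average of the slopes of the bundles $D_i/N_i$.

Filter $D_i/N_i$ by the kernels of the powers of $\varpi$. The graded pieces embed in $\gamma_i$. If $S=\emptyset$, subsheaves of $\gamma_i$ have degree at most zero by semistability. If $S\neq\emptyset$, the non-zero maps $H'_{i+1}/\gamma_{i+1}\to\omega_{i+1}\to\Fr^*(H_i'/\gamma_i)$ give $\deg\gamma_{i+1}\geq p\deg\gamma_i$ for all $i$, so again $\deg\gamma_i\leq0$. Hence $h(\pi)\geq0$.

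Now filter by the saturations of the images of the powers of $\varpi$. Each graded piece receives a generically surjective map from $H_i$, which kills $\omega_i$ if $i$ is large. A line subbundle of $H_i$ which is not horizontal has degree at most $c=g-1+\frac12\deg\mathfrak n$, by its second fundamental form. This applies to $\omega_i$ for large $i$. If $i$ is small, then $S=\emptyset$ and $g\geq1$, so the bound also holds for horizontal lines. Thus all graded pieces have slope at least $-c$, and $h(\pi)\leq c$. This proves $(i)$.

In $(ii)$ the isocrystal is isoclinic, so $h(\pi)=0$ by Proposition \ref{prop:sslattice}. For $(iii)$, separable pull-back preserves the non-vanishing of $\vartheta_i$. It also preserves semistability, because a destabilising horizontal line is unique and so descends from a Galois closure. Hence the pull-back of $D$ computes $m(\pi')$, and pull-back multiplies $d\cdot h(D)$ by $[F':F]$.
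\end{proof}

\end{document}
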